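\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,mathrsfs}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newenvironment{Proof}{\noindent{\sc Proof.}\ }{\ \rule{1ex}{1ex}\medskip}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathscr A}
\newcommand{\ii}{\sqrt{-1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{{\bf Logarithmic Betti Cohomology with Semisimple Coefficients}\thanks{{\sl Key words}: Log Schemes, Kato--Nakayama Spaces, Harmonic Metrics, Hard Lefschetz Theorem, Formality. {\sl AMS Classification}: 14A21, 14C30, 58E20.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Let $Y$ be a smooth projective variety of dimension $n$ over $\C$, with an ample class $\eta$, and let $V$ be a semisimple local system on $Y^{an}$. Corlette \cite{Cor} proved that $V$ carries a pluriharmonic metric, and Simpson \cite{Si} used this metric to extend Hodge theory to the cohomology of $V$. Three topological statements come out of this theory. The first is the hard Lefschetz isomorphism
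\begin{equation}\label{i1}
\eta^q\colon H^{n-q}(Y^{an},V)\stackrel{\cong}{\longrightarrow}H^{n+q}(Y^{an},V).
\end{equation}
The second is that the pull-backs of $V$ are semisimple and that, for a smooth morphism $f$ with source $Y$,
\begin{equation}\label{i2}
\mathbb Rf_*V\cong\textstyle\bigoplus_q R^qf_*V[-q],\qquad\text{with every $R^qf_*V$ semisimple.}
\end{equation}
The third is formality, that is, a multiplicative quasi-isomorphism
\begin{equation}\label{i3}
\mathbb R\Gamma(Y^{an},\End V)\simeq H^{\cdot}(Y^{an},\End V).
\end{equation}

For a log scheme $X$, the role of $Y^{an}$ is played by the Kato--Nakayama space $X^{log}$. Kato and Nakayama \cite{KN} in the log smooth case, and Chiarellotto and Fornasiero \cite{CF} for singular log schemes, identified its cohomology with log de Rham cohomology. The principle behind these results is that log smoothness should be as good as smoothness. This article establishes that principle for \eqref{i1}, \eqref{i2} and \eqref{i3}, when $X$ is projective, log smooth and vertical over the log point.

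For such an $X$, the fibre $X_\infty$ of $X^{log}\to\mathbb S^1$ is a closed manifold. If $X$ is the special fibre of a projective degeneration, then $X_\infty$ is homeomorphic to the nearby fibres and the classical theory applies. In general there is no such degeneration, and $\pi_1(X_\infty)$ need not even be a K\"ahler group (Proposition \ref{example}).

The case of constant coefficients is well understood. Steenbrink \cite{St} constructed a mixed Hodge structure, Nakkajima \cite[(9.14)]{Nk} proved hard Lefschetz, and Fujisawa \cite{Fu} and Fujisawa--Nakayama \cite{FN} obtained polarized log Hodge structures. In the parallel setting of $p$-adic rigid spaces, Petrov and Zavyalov \cite{PZ} deduced formality from the weight-monodromy property. These arguments rest on a weight filtration and a monodromy operator, which a semisimple local system on $X_\infty$ does not provide. Such a local system need not extend to $X^{log}$, and its local monodromy need not be quasi-unipotent. Its restrictions to the strata need not be semisimple either, so Mochizuki's theory \cite{Mo} does not apply stratum by stratum. We know of no earlier proof of \eqref{i1}, \eqref{i2} or \eqref{i3} for these coefficients.

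Our starting point is, as in \cite{CF}, an exact closed immersion of $X$ into a log smooth scheme over $\C$. In place of the formal neighbourhood we use a $C^\infty$ thickening. In \S\ref{smoothing} this gives manifolds $X_L$, for $L\to\infty$, which are K\"ahler up to an error $e^{-cL}$ and whose geometry degenerates only polynomially in $L$. In \S\ref{complex} we divide the forms of growth $e^{o(L)}$ by the exponentially small ones. The resulting complex $\A^\cdot(V)$ computes Betti cohomology over a field $K\supset\C$, and the error is zero in it.

The main difficulty is that the harmonic metrics on the $X_L$ might grow exponentially and so cancel the gain. In \S\ref{growth} we show that they do not, and obtain a logarithmic form of Corlette's theorem (Theorem \ref{corlette}): {\sl a local system on $X_\infty$ is semisimple if and only if it has a pluriharmonic metric over $\A$}. In \S\ref{hodge} we deduce the K\"ahler identities and the comparison of Betti, de Rham and Dolbeault cohomologies
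$$
H^\cdot(X_\infty,V)\otimes K\cong H^\cdot(\A^\cdot(V),D)\cong H^\cdot(\A^\cdot(V),D'').
$$
Our main result is proved in \S\ref{final} (Theorem \ref{main}): {\sl the analogues of \eqref{i1}, \eqref{i2} and \eqref{i3} hold for every semisimple local system on $X_\infty$, whether or not $X$ can be smoothed}. We also show that the representation varieties of $\pi_1(X_\infty)$ are quadratic at semisimple points, and that $\pi_1(X_\infty)$ is never a lattice in $SL_r(\mathbb R)$ with $r\ge3$. The Higgs field obtained here lives over $\A$: we do not construct an algebraic Higgs bundle on $X$.

Several ingredients come from elsewhere. Symplectic smoothings of normal crossing varieties are constructed in \cite{TMZ}; we need a version with estimates. The definitions of $K$ and $\A$ follow Robinson \cite{LR} and Colombeau \cite{Col}. The comparison of energy with translation length is familiar from the quasi-projective case \cite{JZ,Mo}; see \cite{Sw} for harmonic bundles on degenerating curves. Once Theorem \ref{corlette} is proved, the deductions follow \cite{D2,DGMS,GM,Si,WY}.

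\section*{Preliminaries}

{\bf Notations}: $S$ is the standard log point over $\C$, and $t$ is the generator of its log structure. A {\sl log variety} of dimension $n$ is an fs log scheme, log smooth and vertical over $S$, whose underlying scheme is projective of pure dimension $n$. Vertical means that every section of the log structure locally divides a power of $t$. A {\sl morphism} of log varieties may cover the map $t\mapsto t^e$ of $S$, for some $e\geq1$. Local systems are complex, of finite rank, and are identified with flat bundles $(V,D)$. The conjugate dual of $V$ is denoted by $V^\dagger$. The letters $c,C$ denote positive constants independent of the parameter $L$.

\subsection{The Kato--Nakayama Fibre}

For a log variety $X$, the map $X^{log}\to S^{log}=\mathbb S^1$ is a fibre bundle, and its fibre $X_\infty$ over $1$ is a closed oriented topological manifold of dimension $2n$ (\cite[\S5]{NO}). A morphism $f$ induces a map $f_\infty$. An {\sl ample class} is a positive multiple of the image in $H^2(X_\infty,\mathbb R)$ of the first Chern class of an ample line bundle on $X$. We call $X$ {\sl strictly semistable} if its components are smooth and it is locally the log special fibre of a family $\prod z_i=t$.

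\begin{lemma}\label{model}
Given a log variety $X$ with an ample class $\eta$, there is a morphism $X^\sharp\to X$ with $X^\sharp$ strictly semistable, such that $X^\sharp_\infty\to X_\infty$ is a homotopy equivalence and $\eta$ pulls back to an ample class. Every morphism $X'\to X$ lifts to a morphism between such models.
\end{lemma}
\begin{Proof}
By semistable reduction (\cite{KKMS}, in the logarithmic form used in \cite[\S6]{FN}), a strictly semistable log variety is reached by base changes $t\mapsto t^e$ and log blow-ups. A base change is finite and does not alter $X_\infty$, as one sees on a chart. A log blow-up induces a proper map with contractible fibres on Kato--Nakayama spaces (\cite[\S5]{KjN}), hence a homotopy equivalence on the manifolds $X_\infty$ (\cite{La}). It has a relatively ample line bundle defined by a section of $\mathcal M^{gp}/\mathcal O^*$, and such a bundle is topologically trivial on the Kato--Nakayama space. For the last assertion, pull these operations back to $X'$ and apply the first assertion to the result.
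\end{Proof}

\subsection{Metrics on Flat Bundles}

Let $h$ be a hermitian metric on a flat bundle $(V,D)$ over a closed connected Riemannian manifold. Write $D=\nabla+\psi$, where $\nabla$ is unitary and $\psi=\psi_h$ is a self-adjoint $1$-form. In a flat frame, $\psi=-\frac12h^{-1}dh$. Flatness means that $d_\nabla\psi=0$ and that $\nabla$ has curvature $-\psi\wedge\psi$. The energy is $E(h)=\int|\psi|^2$, for the Hilbert--Schmidt norm. We use three classical facts.

\smallskip\noindent
(H1) If $V$ is irreducible, some metric minimizes $E$, and it satisfies $d_\nabla^*\psi=0$ (\cite{Cor}).

\smallskip\noindent
(H2) For such a metric, $\operatorname{div}\operatorname{grad}|\psi|^2\ge-2|{\rm Ric}|\,|\psi|^2$ (\cite{ES}).

\smallskip\noindent
(H3) For any metric, the singular values $\sigma_a$ of the flat transport along a path $\gamma$ satisfy $(\sum\log^2\sigma_a)^{1/2}\le\int_\gamma|\psi(\dot\gamma)|$. Indeed, the left side is a distance in the space of metrics and the right side is a length. If $\gamma$ is a loop, Weyl's inequality gives the same bound for the moduli of the eigenvalues.

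\section{Almost K\"ahler Smoothings}\label{smoothing}

Until \S\ref{final}, $X$ is connected and strictly semistable, of dimension $n\ge1$, with components $X^1,\dots,X^m$. We fix an ample class $\eta$, coming from a line bundle $\mathcal L$.

\subsection{The Thickening}

The log structure provides line bundles $\mathcal N_i$, sections $s_i$ cutting out the $X^i$, and a trivialization of $\bigotimes\mathcal N_i$. For large $a$, the bundles $\mathcal L^a$ and $\mathcal L^a\otimes\mathcal N_i$ ($i<m$) embed $X$ in a product $Q$ of projective spaces. The $\mathcal N_i$ extend to $Q$, with trivial product. Since they are trivial on $X_\infty$, a multiple $\omega_Q$ of the sum of the Fubini--Study forms induces $\eta$.

Let $P$ be the total space of $\bigoplus\mathcal N_i$ over $Q$, with tautological sections $u_i$. Put $t=u_1\cdots u_m$, and give $P$ the log structure of the divisor $t=0$. The $s_i$ define an exact closed immersion $X\hookrightarrow P$. Near a point lying exactly on the $X^i$ with $i\in I$, there are holomorphic coordinates $((z_i)_{i\in I},w,y)$ on $P$, with $z_i$ a unit multiple of $u_i$, such that
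$$
t=\textstyle\prod_{i\in I}z_i,\qquad X=\{t=0,\ y=0\},\qquad w\in\C^{n+1-|I|}.
$$
To find them, extend semistable coordinates $(z,w)$ of $X$ to a submersion on $P$ with $\prod z_i=t$. Then $X$ is a graph over $\{t=0\}$, which we straighten. We call these coordinates a {\sl chart}.

\begin{lemma}\label{thick}
In a neighbourhood of $X$ in $P$ there is a closed $C^\infty$ submanifold $\mathcal X$ which, in every chart, is a graph $y=t\,\gamma(z,w)$ with $\gamma$ smooth.
\end{lemma}
\begin{Proof}
For two charts we have locally $y_\alpha=g_{\alpha\beta}y_\beta+t\,b_{\alpha\beta}$, with holomorphic coefficients. On $X$, the $g_{\alpha\beta}$ are the transition matrices of the normal bundle of $X$ in $\{t=0\}$. Since $X$ is a neighbourhood retract, this bundle extends topologically to a smooth complex bundle near $X$. Choose smooth frames $\sigma_\alpha$ of the extension which are uniformly close, on $X$, to the frames $\partial/\partial y_\alpha$. For a partition of unity $\rho_\alpha$, let $\mathcal X$ be the zero set of $\sum\rho_\alpha\sigma_\alpha y_\alpha$.

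The matrix $\sum_\alpha\rho_\alpha\sigma_\alpha g_{\alpha\beta}$ is invertible near $X$. So in the chart $\beta$ the equation of $\mathcal X$ reads $y=t\,b(z,w,y)$, with $b$ smooth. Near $X$ the implicit function theorem gives a smooth solution $y(z,w)$, and we put $\gamma=b(z,w,y(z,w))$.
\end{Proof}

Fix a large $L_0$. Let $Z\subset P^{log}$ be the set of points over $\mathcal X$ with $\arg t=0$ and $|t|\le e^{-L_0}$. It is a compact manifold with corners, with coordinates $(r_i,\varphi_i,w)$, where $z_i=r_ie^{\ii\varphi_i}$ and $\sum\varphi_i=0$. Its subset $t=0$ is $X_\infty$. We put
$$
X_L=\{t=e^{-L}\}\subset Z.
$$
On $X_L$ we use the {\sl logarithmic coordinates} $w$ and $\zeta_i=\log z_i$, subject to $\sum\zeta_i=-L$. A smooth function on $Z$ has bounded derivatives of every order in these coordinates, uniformly in $L$. By Lemma \ref{thick}, a change of logarithmic coordinates has the form
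\begin{equation}\label{change}
(\text{linear in }\zeta)+(\text{holomorphic in }(z,w))+t\cdot(\text{smooth in }(z,w)).
\end{equation}

Fix a finite cover by relatively compact parts of charts. For a tensor $a$ on $X_L$, let $\|a\|_j$ be the $C^j$ norm of its coefficients in logarithmic coordinates. A family of tensors is {\sl polynomially bounded} if each $\|a\|_j$ is bounded by a power of $L$. It is {\sl exponentially small} if each $\|a\|_j$ is $O(e^{-cL})$. The coordinate volume of $X_L$ is $O(L^n)$.

\subsection{The Metrics}

Choose hermitian metrics on the $\mathcal N_i$ with trivial product, and put $\ell_i=-\log|u_i|$. Then $\ell_i=O(L)$ near $X_L$, and $dd^c\ell_i$ comes from $Q$. On the complex manifold $\{t=e^{-L}\}\subset P$ consider
$$
\varpi=\omega_Q+\textstyle\sum d\ell_i\wedge d^c\ell_i,\qquad
\Omega_L=\omega_Q+L^{-n-1}dd^c\sum\ell_i^2 .
$$
Near $X$, the form $\varpi$ is uniformly equivalent to the euclidean form in $(\zeta,w,y)$. Expanding $dd^c\ell_i^2$ gives
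\begin{equation}\label{omega}
\Omega_L\ge(1-CL^{-n})\,\omega_Q+cL^{-n-1}\varpi,\qquad \|\Omega_L-\omega_Q\|_j=O(L^{-n}).
\end{equation}
So $\Omega_L$ is a K\"ahler form there.

By Lemma \ref{thick}, the restrictions to $X_L$ of $\Omega_L$ and of its metric differ, in each chart, by exponentially small terms from their restrictions to the complex submanifold $y=0$. Hence $\omega=\Omega_L|_{X_L}$ is symplectic. Polar decomposition gives a compatible almost complex structure $J$, and we put $g=\omega(\cdot,J\cdot)$. The tensors $g$ and $g^{-1}$ are polynomially bounded. In each chart, $J$ differs from the complex structure of $(\zeta,w)$ by an exponentially small term. In particular, {\sl the Nijenhuis tensor and the covariant derivative of $J$ are exponentially small}.

A {\sl reference metric} on a flat bundle over $Z$ is a hermitian metric $k$ which is smooth up to the boundary. For such a metric, $\psi_k$ is bounded in logarithmic coordinates and
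\begin{equation}\label{radial}
\psi_k(r_i\partial_{r_i})=O(r_i).
\end{equation}

\begin{proposition}\label{flow}
The inclusions $X_\infty\subset Z\supset X_L$ are homotopy equivalences. There are diffeomorphisms $X_{L_0}\to X_L$, given by a flow in $Z$, which distort $g$ by at most a power of $L$. Flat transport along the flow distorts any reference metric by at most a power of $L$.
\end{proposition}
\begin{Proof}
Regard $L=-\log t$ as a function on $Z\smallsetminus X_\infty$. In a chart put
$$
\xi_\alpha=\textstyle\sum_i L^{-1}\log r_i\cdot r_i\partial_{r_i},
$$
and let $\xi=\sum\rho_\alpha\xi_\alpha$. Then $\xi(L)=1$. Let $g_0$ be a metric whose coefficients in the frames $d\log r_i,d\varphi_i,dw$ are smooth and positive definite on $Z$.

In these frames $\xi_\alpha$ has bounded coefficients, whose first derivatives are $O(1/L)$. Since $r\log r$ is bounded, $\xi_\alpha$ sends smooth functions on $Z$ to functions which are $O(1/L)$. For the same reason, \eqref{change} gives $\xi_\alpha-\xi_\beta=O(1/L)$. So the Lie derivative of $g_0$ along $\xi$ is $O(1/L)$. By \eqref{radial}, $\psi_k(\xi)$ is also $O(1/L)$. Integration in $L$ gives polynomial distortion for $g_0$ and $k$, and therefore for $g$.

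The flow identifies $Z\smallsetminus X_\infty$ with $X_{L_0}\times[L_0,\infty)$. As $X_\infty$ is a boundary component of the topological manifold $Z$, it has a collar. Hence $X_L$ and $\{t\le e^{-L}\}$ are homotopy equivalent to $Z$ by inclusion. The latter sets are cofinal with the collar neighbourhoods of $X_\infty$, so $X_\infty\subset Z$ is a homotopy equivalence too.
\end{Proof}

Thus a local system $V$ on $X_\infty$ extends to $Z$, and $H^\cdot(X_L,V)=H^\cdot(X_\infty,V)$. Under this identification, $\omega$ represents $\eta$.

\section{The Complex $\A^\cdot(V)$}\label{complex}

Let $L$ run through the positive integers, and fix a non-principal ultrafilter $\mathcal U$ on them. A sequence of complex numbers $a_L$ is {\sl moderate} if $\lim_{\mathcal U}L^{-1}\log|a_L|\le0$, and {\sl negligible} if this limit is $<0$. Let $K$ be the ring of moderate sequences modulo negligible ones. It is a field containing $\C$, of the same cardinality. It is algebraically closed, because the roots of a monic polynomial with moderate coefficients are moderate. The real sequences form an ordered subfield.

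\begin{definition}
A family $a$ of $V$-valued tensors on the $X_L$ is {\bf moderate} if all the norms $\|a\|_j$, computed in fixed flat frames, are moderate. It is {\bf negligible} if in addition $\|a\|_0$ is negligible. We denote by $\A^q(V)$ the $K$-vector space of moderate $q$-forms modulo negligible ones. A {\bf moderate metric} on $V$ is a family of metrics $h$ such that $h$ and $h^{-1}$ are moderate.
\end{definition}

The interpolation inequality $\|a\|_{j+1}^2\le C\|a\|_j\|a\|_{j+2}$ shows that the derivatives of a negligible family are negligible. Hence differential operators with moderate coefficients act on $\A^\cdot(V)$, and those with negligible coefficients act by zero. In particular $(\A^\cdot(V),D)$ is a complex, and $J$ decomposes it into types.

A moderate family with negligible $L^2$ norm is negligible, since its gradient is moderate. So a moderate metric defines, together with $g$, a positive definite hermitian product on $\A^\cdot(V)$ with values in $K$.

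\begin{theorem}\label{derham}
Let $V$ be a local system with a moderate metric, and let $\Delta=DD^*+D^*D$. Then $\A^\cdot(V)=\ker\Delta\oplus\operatorname{im}\Delta$, and $\Delta$ is invertible on the second summand. Restriction of smooth forms gives a quasi-isomorphism
$$
\mathscr E^\cdot(Z,V)\otimes_\C K\longrightarrow\A^\cdot(V).
$$
\end{theorem}
\begin{Proof}
On $X_L$, the least positive eigenvalue of $\Delta$ is the infimum of
$$
\|Da\|^2_{L^2}\,/\operatorname{dist}_{L^2}(a,\ker D)^2
$$
over the non-closed forms $a$. This expression involves the metrics only through $L^2$ norms (compare \cite{Do}). By Proposition \ref{flow}, it differs by a moderate factor from the same expression for fixed metrics on $X_{L_0}$. So the Green operators $G$ have moderate norms on $L^2$.

The coefficients of $\Delta$ and the inverse of its symbol are moderate. By rescaling, the constants in the local elliptic and Sobolev estimates are polynomial in these data. Thus $G$ and the harmonic projector $\mathcal H$ preserve moderate families and negligible families. The identity $1=\mathcal H+\Delta G$ gives the first assertion. It also identifies the cohomology of $\A^\cdot(V)$ with the moderate harmonic families modulo the negligible ones.

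By the same estimates, a harmonic family is moderate, or negligible, exactly when its $L^2$ norm is. This norm is the least $L^2$ norm in the cohomology class. By Proposition \ref{flow}, it is within a moderate factor of a fixed norm on $H^\cdot(Z,V)$. The cohomology of $\A^\cdot(V)$ is therefore $H^\cdot(Z,V)\otimes K$.
\end{Proof}

Nothing changes if we use $X_{eL}$ in place of $X_L$, for a fixed $e$. We do so whenever $X$ is the target of a morphism covering $t\mapsto t^e$.

\begin{proposition}\label{pull}
A morphism $f\colon X'\to X$ of strictly semistable log varieties induces a map $f^*\colon\A^\cdot(V)\to\A^\cdot(f_\infty^*V)$. It respects $D$, products and types, and it induces $f_\infty^*$ in cohomology. Moderate metrics pull back to moderate metrics.
\end{proposition}
\begin{Proof}
In charts, $f$ is given by functions $f^*w$ and by equalities $f^*z_i=v_i\prod_j(z'_j)^{a_{ij}}$ in the log structure. Here $\sum_ia_{ij}=e$, and the $v_i$ are units with product $1$. Extend $f^*w$ and the $v_i$ holomorphically in $(z',w')$, keeping $\prod v_i=1$. We get local maps $Z'\to Z$ which extend $f_\infty$. They send $X'_L$ to $X_{eL}$, holomorphically in logarithmic coordinates and with bounded derivatives.

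Two extensions agree modulo $t'$. So by \eqref{change} these local maps differ by exponentially small terms. Patch them by a partition of unity, taking centres of mass for the metric of $\varpi$, which has uniformly bounded geometry. The resulting maps $f_L\colon X'_L\to X_{eL}$ have bounded derivatives, and their differentials commute with $J$ up to exponentially small terms. Together with $f_\infty$ they form a continuous map near $X'_\infty$. Pull-back by the $f_L$ has all the stated properties.
\end{Proof}

\section{Growth of Harmonic Metrics}\label{growth}

For a metric on $V|_{X_L}$, write $\psi=\theta+\theta^*$ with $\theta$ of type $(1,0)$, and put
$$
\psi^c=\ii\,(\theta^*-\theta),\qquad\beta=d_\nabla\psi^c.
$$
We have $*\psi=\psi^c\wedge\omega^{n-1}/(n-1)!$. So $d_\nabla^*\psi=0$ is equivalent to $\beta\wedge\omega^{n-1}=0$.

\begin{definition}
A {\bf pluriharmonic metric over $\A$} is a moderate metric for which $\beta=0$ and $\theta\wedge\theta=0$ in $\A^2(\End V)$.
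\end{definition}

This section is devoted to the following result.

\begin{theorem}\label{corlette}
A local system on $X_\infty$ is semisimple if and only if it has a pluriharmonic metric over $\A$.
\end{theorem}

The proof needs four lemmas. In them $V$ is irreducible, $h=h_L$ minimizes the energy on $(X_L,g)$, and $k$ is a reference metric. Tensors built from $\psi=\psi_h$ are measured with $h$, since we cannot yet compare $h$ with $k$.

\begin{lemma}\label{sampson}
Each $\sup|\nabla^j\psi|$ is bounded by a power of $L$, and $\sup(|\beta|+|\theta\wedge\theta|)=O(e^{-cL})$.
\end{lemma}
\begin{Proof}
We have $E(h)\le E(k)\le L^C$. After rescaling by a power of $L$, the metric $g$ has bounded geometry up to any given order. So (H2) and the mean value inequality bound $|\psi|$ by a power of $L$. Rescale again so that $|\psi|\le1$. On a unit ball, in a flat frame orthonormal at the centre, $h$, $h^{-1}$ and $dh$ are then bounded. The equation $d^*(h^{-1}dh)=0$ is a semilinear elliptic system, so the higher derivatives are bounded on a smaller ball. This proves the first assertion.

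The second is trivial if $n=1$. For $n\ge2$ we use the formula of Siu and Sampson \cite{Sa}, keeping the error term. The curvature of $\nabla$ is $-\psi\wedge\psi$, so
$$
d\tr(\psi^c\wedge\beta)=\tr(\beta\wedge\beta)-2\tr(\psi^c\wedge\psi^c\wedge\psi\wedge\psi).
$$
The $(2,2)$ part of the last trace is $4\tr((\theta\wedge\theta)\wedge(\theta\wedge\theta)^*)$. Multiply by the closed form $\omega^{n-2}$ and integrate. As $\beta$ is self-adjoint and primitive, the pointwise Hodge--Riemann relations give
$$
\|\beta^{1,1}\|_{L^2}^2+8\|\theta\wedge\theta\|_{L^2}^2=2\|\beta^{2,0}\|_{L^2}^2.
$$
From $d_\nabla\psi=0$ we get $\beta^{2,0}=2\ii\,(d_\nabla\theta^*)^{2,0}$. This is a contraction of $\theta^*$ with the Nijenhuis tensor, so the right side is $O(e^{-cL})$. The polynomial gradient bounds turn this $L^2$ estimate into a pointwise one.
\end{Proof}

\subsection{The Energy of the Necks}

A chart with $I=\{i,j\}$ is called a {\sl neck chart}. In it we write $\zeta_i=s+\ii\varphi$, so that $s$ runs through an interval of length $L+O(1)$.

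Let $Z_{ij}\subset Z$ be the corner $r_i=r_j=0$. It carries a canonical circle action, with generator $\partial_\varphi=\partial_{\varphi_i}-\partial_{\varphi_j}$. Let $\tau_a$ be the eigenvalues of the monodromy of $V$ around an orbit. Put
$$
\lambda^2=\sum_a\Big(\frac{\log|\tau_a|}{2\pi}\Big)^2,\qquad
d\mu=\frac{\omega_Q^{n-1}}{(n-1)!}\Big|_{X^i\cap X^j},\qquad
E_0=2\pi\sum_{i<j}\int_{X^i\cap X^j}\lambda^2\,d\mu .
$$
The next two lemmas show that, up to $o(L)$, all the energy is spent in turning around the necks.

\begin{lemma}\label{upper}
We have $E(h)\le E_0L+o(L)$.
\end{lemma}
\begin{Proof}
1) We first show that, for every reference metric $k$,
\begin{equation}\label{limit}
\lim_{L\to\infty}\frac{E(k)}L=\sum_{i<j}\int_{Z_{ij}}|\psi_k(\partial_\varphi)|^2\,d\varphi\,d\mu .
\end{equation}
The energy density is $\tr(\psi_k\wedge\psi_k^c)\wedge\omega^{n-1}/(n-1)!$, and $\psi_k$ is bounded. By \eqref{omega}, replacing $\omega$ by $\omega_Q$ changes the integral by $O(1)$. Up to exponentially small terms, the new density is at most $C\varpi\wedge\omega_Q^{n-1}$.

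In a chart we have $\omega_Q\le C(|dz|^2+|dw|^2)$, and the $dz_i$ are linearly dependent on $X_L$. So, if $|I|\ge2$, the form $\varpi\wedge\omega_Q^{n-1}$ is bounded by a sum of terms $C|z_a|^{-2}dV_b$ with $a\ne b$ in $I$. Here $dV_b$ is the euclidean volume in the variables $w$ and $(z_i)_{i\ne b}$. Since $|z_a|\ge ce^{-L}$, the region where three of the $|z_i|$ are at most $\delta$ contributes $O(\delta^2L)$.

The rest is covered by neck charts and by charts with $|I|=1$. The latter contribute $O(1)$. In a neck chart, by \eqref{radial}, the density is
$$
\big(|\psi_k(\partial_\varphi)|^2\big|_{Z_{ij}}+O(r_i+r_j)\big)\,ds\,d\varphi\,d\mu,
$$
and $\int(r_i+r_j)\,ds=O(1)$. Letting $L\to\infty$ and then $\delta\to0$, we obtain \eqref{limit}.

2) We now choose $k$. For an automorphism with Jordan decomposition $T=T_sT_u$, put $A=A_s+N$, where $2\pi A_s=\log|T_s|$ and $2\pi N=\log T_u$. This is additive on commuting automorphisms. Apply it to the monodromy around the orbits in $Z_{ij}$. Given $\kappa>0$, we ask that on every $Z_{ij}$, for flat sections $v,v'$,
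\begin{equation}\label{good}
\partial_\varphi k(v,v')=k(Av,v')+k(v,Av'),\qquad A_s=A_s^*,\qquad |Nv|_k^2\le\kappa^2|v|_k^2 .
\end{equation}
These conditions are preserved by positive combinations of metrics whose coefficients are constant on the orbits. A partition of unity coming from $P$ has this property, so it suffices to satisfy \eqref{good} in one chart.

The fundamental group of a chart of $Z$ is the lattice of the torus of angles. So $2\pi A$ extends from this lattice to a linear function $\mathbf A$ of $(\varphi_i)$. On the space of multivalued flat sections, choose a product $(\ ,\ )$ for which the joint generalized eigenspaces are orthogonal and the finitely many $N$ have norm at most $\kappa$. This is possible by triangularizing them simultaneously and rescaling the basis. Then $k(v,v')=(e^{\mathbf A}v,e^{\mathbf A}v')$ is single valued and satisfies \eqref{good}.

By \eqref{good}, $\psi_k(\partial_\varphi)=-\frac12(A+A^*)$ has norm at most $\lambda+\kappa\sqrt{{\rm rk}\,V}$. Since $E(h)\le E(k)$ and $\kappa$ is arbitrary, \eqref{limit} proves the lemma.
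\end{Proof}

The {\sl thick part} $\Xi_\delta\subset X_L$ is the set where at most one of the $|u_i|$ is smaller than $\delta$. For fixed $\delta$, the metrics $g$ converge smoothly on it to the K\"ahler metrics of the components $X^i$.

\begin{lemma}\label{excess}
(1) For every $\delta>0$, we have $\sup_{\Xi_\delta}|\psi|=o(\sqrt L)$.\\
(2) Fix a neck chart and a closed ball $B_1$ in the variable $w$. For each $L$ there are $w\in B_1$ and $\varphi$ such that $\int|\psi(\partial_s)|\,ds=o(L)$ along the whole neck.
\end{lemma}
\begin{Proof}
In a neck chart, let $dv$ be the volume element induced by $g$ on the quotient of the tangent space by $\langle\partial_s,\partial_\varphi\rangle$. Up to a factor $1+o(1)$, which accounts for the difference between $J$ and the complex structure of the chart,
\begin{equation}\label{density}
|\psi|^2\,d{\rm vol}\ \ge\ \big(|\psi(\partial_s)|^2+|\psi(\partial_\varphi)|^2\big)\,ds\,d\varphi\,dv .
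\end{equation}
By \eqref{omega}, $dv\ge c\,d\mu$ everywhere. The form $\omega_Q$ differs from its restriction to $X^i\cap X^j$ by $O(r_i+r_j)$. So \eqref{omega} also gives $dv\ge(1-o(1))\,d\mu$ on the {\sl middle} of the neck, defined by $r_i,r_j\le e^{-\sqrt L}$.

Given $\kappa>0$, complete $B_1$ to a finite family of disjoint compact subsets $B_a$ of the double loci, each lying in a neck chart, such that $2\pi\sum\int_{B_a}\lambda^2d\mu\ge E_0-\kappa$. For large $L$, the middles of the necks over the $B_a$ are disjoint from each other and from $\Xi_{\delta/2}$. Those with $a>1$ are disjoint from the whole neck over $B_1$.

By (H3) and Cauchy--Schwarz, $\int|\psi(\partial_\varphi)|^2d\varphi\ge2\pi\lambda^2$ on every circle. So the $\partial_\varphi$ terms of \eqref{density} on these middles contribute at least $(E_0-\kappa-o(1))L$ to $E(h)$. By Lemma \ref{upper}, the remaining energy is at most $(\kappa+o(1))L$. As $\kappa$ is arbitrary,
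$$
\int_{\Xi_{\delta/2}}|\psi|^2\,d{\rm vol}=o(L),\qquad
\int_{w\in B_1}|\psi(\partial_s)|^2\,ds\,d\varphi\,d\mu=o(L).
$$
The first estimate gives (1), by (H2) and the mean value inequality. The second gives (2), by Fubini and Cauchy--Schwarz.
\end{Proof}

\subsection{Comparison with a Reference Metric}

\begin{lemma}\label{distortion}
After multiplying each $h_L$ by a positive constant, we have $e^{-o(L)}k\le h\le e^{o(L)}k$ on $X_L$.
\end{lemma}
\begin{Proof}
1) We first treat the thick parts. Fix a neck chart on each connected component of each $X^i\cap X^j$. Call a family of paths in the $X_L$ {\sl short} if it is made of boundedly many pieces, each of which is either a path of bounded length in a fixed thick part, or a crossing given by Lemma \ref{excess} (2). By (H3), transport along a short path has norm $e^{o(L)}$ for $h$. By \eqref{radial}, it has bounded norm for $k$.

Choose base points $x_L$ converging to a point of $X_\infty$ over the smooth locus of $X$. The preimage of the triple locus has real codimension $2$ in $X_\infty$. So any path in $X_\infty$ can be moved off it, and made to cross the $Z_{ij}$ only in the chosen charts. It follows that each element of $\pi_1(Z)$ is represented by short loops at $x_L$. Likewise, the points of $\Xi_\delta$ are joined to $x_L$ by short paths, uniformly.

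Thus each monodromy operator has norm $e^{o(L)}$ for $h(x_L)$. By Burnside's theorem, finitely many of them span the endomorphisms of the fibre. So every endomorphism of $k$-norm $1$ has $h$-norm at most $e^{o(L)}$. Apply this to an operator exchanging two extreme eigenvectors of $h(x_L)$ with respect to $k$. We find that the ratio of the extreme eigenvalues is $e^{o(L)}$. After scaling $h$, the lemma holds at $x_L$, and by transport it holds on every $\Xi_\delta$.

2) We reach the remaining points by a maximum principle. In a chart, fix $w$ and consider the tube
$$
\mathcal T=\{\zeta:\ \textstyle\sum\zeta_i=-L,\ \operatorname{Re}\zeta_i\le\log\delta_0\},
$$
whose base is a simplex. For small $\delta_0$ and finitely many charts, the images of these tubes cover $X_L$. The points over the vertices of the simplex lie in a fixed thick part.

Let $v\ne0$ be a flat section on $\mathcal T$, so that $\nabla v=-\psi v$. For a constant real vector field $\partial$, Cauchy--Schwarz gives
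$$
\partial^2\log|v|_h=-\frac{\langle\nabla_\partial(\psi(\partial))v,v\rangle}{|v|^2}
+2\frac{|\psi(\partial)v|^2}{|v|^2}-2\frac{\langle\psi(\partial)v,v\rangle^2}{|v|^4}
\ \ge\ -\frac{\langle\nabla_\partial(\psi(\partial))v,v\rangle}{|v|^2}.
$$
Add these inequalities for an orthonormal basis $\partial_1,\partial_2$ of a complex line. The endomorphism on the right becomes $\beta(\partial_1,\partial_2)$, up to $O(e^{-cL})$. By Lemma \ref{sampson}, the Laplacian of $\log|v|_h$ on every complex line is at least $-Ce^{-cL}$.

Now fix $v$ in a joint generalized eigenspace of the local monodromy. There is a linear function $l$ such that
$$
\log|v|_k\le l(\operatorname{Im}\zeta)+C\log(2+|\operatorname{Im}\zeta|).
$$
For large $L$, the function
$$
\chi=\log|v|_h-l(\operatorname{Im}\zeta)+L^{-2}\big(2|\operatorname{Re}\zeta|^2-|\operatorname{Im}\zeta|^2\big)
$$
is strictly subharmonic on complex lines. It tends to $-\infty$ at infinity, because $\log|v|_h$ grows at most linearly. So it has a maximum on $\mathcal T$. The maximum lies over a vertex, since every other point is the centre of a complex disc in $\mathcal T$. By step 1),
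$$
\max\chi\le o(L)+\sup_{x\ge0}\big(C\log(2+x)-L^{-2}x^2\big)=o(L).
$$
Hence $|v|_h\le e^{o(L)}$ for bounded $\operatorname{Im}\zeta$, uniformly in $w$. Applying this to a basis, we get $h\le e^{o(L)}k$. The same argument for the dual bundle gives the other inequality.
\end{Proof}

\begin{Proof}(of Theorem \ref{corlette})
Let $V$ be irreducible. By Lemma \ref{distortion}, the entries of $h^{\pm1}$ in flat frames are at most $e^{o(L)}$. Lemma \ref{sampson} and the relations $D=\nabla+\psi$ and $dh=-2h\psi$ show inductively that all their derivatives are moderate. Then $\beta$ and $\theta\wedge\theta$ are negligible, again by Lemma \ref{sampson}. For semisimple $V$ we take direct sums.

Conversely, let $V$ have a pluriharmonic metric over $\A$, and let $W\subset V$ be a local subsystem. The orthogonal projector $\pi$ onto $W$ is moderate. Put $b=(1-\pi)\psi\pi$. Since $D$ preserves $W$, we have $\nabla\pi=-b-b^*$. So, in $K$,
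$$
0=\langle d_\nabla^*\psi,\pi\rangle=\langle\psi,\nabla\pi\rangle=-2\|b\|^2_{L^2}.
$$
Thus $b=0$ and $D\pi=0$. By Theorem \ref{derham}, $\pi$ is an element of $\Hom(V,W)\otimes K$ which restricts to the identity of $W$. This is a linear condition, so such an element exists over $\C$.
\end{Proof}

\section{The K\"ahler Identities}\label{hodge}

Let $V$ have a pluriharmonic metric $h$ over $\A$. As the Nijenhuis tensor is negligible, $d_\nabla=\partial+\bar\partial$ on $\A^\cdot(V)$. Following \cite{Si}, we put
$$
D'=\partial+\theta^*,\qquad D''=\bar\partial+\theta .
$$
The metric identifies $V^\dagger$ with the bundle $V$, endowed with the connection $\nabla-\psi$. Let $\mathcal C\colon\A^\cdot(V)\to\A^\cdot(V^\dagger)$ be multiplication by $(\ii)^{p-q}$ on the forms of type $(p,q)$.

\begin{theorem}\label{package}
(1) The map $\eta^q\colon H^{n-q}(X_\infty,V)\to H^{n+q}(X_\infty,V)$ is bijective.\\
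(2) A form killed by $D'$ and $D''$, and exact for one of $D,D',D''$, lies in the image of $D'D''$. The natural maps from $(\ker D',D'')$ to $(\A^\cdot(V),D)$, to $(\A^\cdot(V),D'')$ and to $(\ker D'/\operatorname{im}D',0)$ are quasi-isomorphisms.\\
(3) The operator $\mathcal C$ induces a map $H^\cdot(X_\infty,V)\otimes K\to H^\cdot(X_\infty,V^\dagger)\otimes K$. This map commutes with $\eta$, and with pull-back by morphisms if we use the pulled back metric. For a non-zero primitive class $a$ of degree $q\le n$,
$$
(-1)^{q(q+1)/2}\int_{X_\infty}\langle a\cup\mathcal Ca\rangle\cup\eta^{n-q}>0,
$$
where the brackets denote the sesquilinear pairing of $V$ with $V^\dagger$.
\end{theorem}
\begin{Proof}
The equations $d_\nabla\psi=\beta=0$ give $d_\nabla\theta=d_\nabla\theta^*=0$. Together with $\theta\wedge\theta=0$ and $D^2=0$, they give
$$
D'^2=D''^2=D'D''+D''D'=0.
$$
Let $\Lambda$ be the adjoint of $\omega\wedge$. On $X_L$, the identities
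$$
D'^*=\ii\,[\Lambda,D''],\qquad D''^*=-\ii\,[\Lambda,D']
$$
of \cite[\S2]{Si} hold up to terms of order zero which are linear in the covariant derivative of $J$. Indeed, their parts involving $\theta$ are linear algebra, and the rest is the usual computation in a frame parallel at one point. So they hold exactly on $\A^\cdot(V)$.

It follows formally that $\Delta$ is twice the Laplacian of $D'$, and twice that of $D''$. It also follows that $\Delta$ commutes with $D'$, $D''$, their adjoints and $\omega\wedge$. These operators therefore respect the decomposition of Theorem \ref{derham}. By positivity, $D'$, $D''$ and their adjoints vanish on $\ker\Delta$.

The map $\omega^q\wedge$ is bijective from $\A^{n-q}(V)$ to $\A^{n+q}(V)$, hence also on $\ker\Delta$. This gives (1) over $K$, and so over $\C$. A form $a$ as in (2) is orthogonal to $\ker\Delta$. As $D'$ anticommutes with $D''^*$, we get $a=-4D'D''D'^*D''^*\Delta^{-2}a$. The rest of (2) is a formal consequence (\cite{DGMS}, \cite[Lemma 2.2]{Si}).

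By (2), each class has a representative killed by $D'$ and $D''$, unique up to the image of $D'D''$. We have
$$
\mathcal CD'=\ii\,(\partial-\theta^*)\,\mathcal C,\qquad\mathcal CD''=-\ii\,(\bar\partial-\theta)\,\mathcal C,
$$
and the operators in brackets are the $D'$ and $D''$ of $V^\dagger$. Hence $\mathcal C$ is well defined in cohomology, and it commutes with $\eta$. By Proposition \ref{pull}, the pull-back of $h$ is pluriharmonic over $\A$, and $f^*$ commutes with $D'$, $D''$ and $\mathcal C$.

Finally, the harmonic representative $a$ of a primitive class is a primitive form, since $\omega^{n-q+1}\wedge a$ is harmonic and exact. Weil's formula for $*a$ shows that the expression in (3) equals $(n-q)!\,\|a\|^2_{L^2}$.
\end{Proof}

\section{Hard Lefschetz, Semisimplicity and Formality}\label{final}

We now return to arbitrary log varieties. The statements of this section do not involve the choices made to define $\A$.

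\begin{theorem}\label{main}
Let $X$ be a projective, vertical, log smooth fs log scheme of dimension $n$ over the log point. Let $\eta$ be an ample class, and let $V$ be a semisimple local system on $X_\infty$.\\
(1) For every $q\ge0$, the map $\eta^q\colon H^{n-q}(X_\infty,V)\to H^{n+q}(X_\infty,V)$ is an isomorphism.\\
(2) For every morphism of log varieties $f\colon X'\to X$, the local system $f_\infty^*V$ is semisimple.\\
(3) Let $f\colon X\to Y$ be a log smooth morphism of log varieties over $S$, of relative dimension $d$. Then the $R^q=R^qf_{\infty*}V$ are semisimple local systems, the maps $\eta^q\colon R^{d-q}\to R^{d+q}$ are isomorphisms, and $\mathbb Rf_{\infty*}V\cong\bigoplus R^q[-q]$.\\
(4) Suppose $X_\infty$ connected. Then $X_\infty$ is formal over $\mathbb Q$, and $\mathbb R\Gamma(X_\infty,\End V)$ is formal, both as a dg algebra and as a dg Lie algebra. The formal neighbourhood of $V$ in $\Hom(\pi_1(X_\infty),GL_r)$ is the product of a smooth germ with the germ of the quadratic cone
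$$
\{a\in H^1(X_\infty,\End V):[a,a]=0\}.
$$
\end{theorem}
\begin{Proof}
For (1), (2) and (4) we may assume, by Lemma \ref{model}, that the log varieties are strictly semistable. We argue on each connected component, the case of dimension $0$ being trivial. Then (1) follows from Theorems \ref{corlette} and \ref{package}. For (2), pull back a pluriharmonic metric by Proposition \ref{pull} and apply Theorem \ref{corlette} on $X'$.

(3) By \cite[Theorem 0.1]{KjN}, the higher direct images under $f^{log}$ of any locally constant sheaf of abelian groups are locally constant. Since $X^{log}\to\mathbb S^1$ is a fibre bundle, $V$ is a direct summand of the restriction of such a sheaf, namely the one given by the induced representation. So the $R^q$ are local systems.

After a base change $t\mapsto t^e$, each connected component of $Y$ has a strict point $S\to Y$, and we may assume $Y_\infty$ connected. The fibre $F$ of $f$ at this point is a log variety, and $F_\infty$ is a fibre of $f_\infty$. By (1) and (2) for $F\to X$, the maps $\eta^q\colon R^{d-q}\to R^{d+q}$ are isomorphisms. Deligne's criterion \cite{D1} then gives the decomposition of $\mathbb Rf_{\infty*}V$.

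It remains to show that the primitive part $\mathcal P$ of $R^q$ is semisimple, for $q\le d$. The sheaf $R^{2d}f_{\infty*}\C=\eta^df_{\infty*}\C$ has a flat trace, given by summation over the components of the fibre. On each component of $F_\infty$ it is a positive multiple of the integral. By Poincar\'e duality, it identifies the primitive part of $R^qf_{\infty*}V^\dagger$ with $\mathcal P^\dagger$.

Let $W$ be an irreducible local system on $Y_\infty$, and put $U=V\otimes f_\infty^*W^\vee$. This is a tensor product of semisimple local systems, hence semisimple. By the decomposition for $U$, the image of $H^q(X_\infty,U)$ in $H^q(F_\infty,U)$ is the space of monodromy invariants. The primitive classes in this image form $\Hom(W,\mathcal P)$. For $U^\dagger$ we get in the same way the conjugate of $\Hom(\mathcal P,W)$. The pairing between the two spaces is $(a,b)\mapsto\tr(b\circ a)$.

Apply Theorem \ref{package} (3) to a strictly semistable model of $F\to X$. Over $K$, the operator $\mathcal C$ maps the first space into the second, and a non-zero $a$ pairs non-trivially with $\mathcal Ca$. So for each non-zero $a\colon W\to\mathcal P$ there is $b\colon\mathcal P\to W$ with $b\circ a\ne0$. By Schur's lemma, $a$ is split. Every irreducible subsystem of $\mathcal P$ is thus a direct summand, and $\mathcal P$ is semisimple by induction on its rank.

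(4) The operator $D'$ is a derivation of $\A^\cdot(\End V)$. So the quasi-isomorphisms of Theorems \ref{derham} and \ref{package} (2) are multiplicative, and $\mathscr E^\cdot(Z,\End V)\otimes K$ is formal over $K$.

A minimal $A_\infty$ (or $L_\infty$) model of $\mathscr E^\cdot(Z,\End V)$ is finite dimensional, so it is defined over a countable subfield of $\C$. The fields $K$ and $\C$ are isomorphic over this subfield, being algebraically closed of the same uncountable cardinality. Hence formality holds over $\C$. For $V=\C$ the algebras are commutative, and formality descends to $\mathbb Q$ by \cite[Corollary 6.9]{HS}.

By \cite{GM}, the deformation functor of a dg Lie algebra depends only on its quasi-isomorphism class. So that of $\mathscr E^\cdot(Z,\End V)$ has the quadratic cone as a hull. The formal neighbourhood in the representation scheme classifies deformations of $V$ together with a frame at one point. It is therefore smooth over this functor, which proves the last assertion.
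\end{Proof}

Simpson's restriction on rigid representations (\cite[\S4]{Si}) also survives, in its infinitesimal form. We denote by $\End^0V$ the endomorphisms of trace zero.

\begin{theorem}\label{rigid}
Let $X$ be a log variety with $X_\infty$ connected. Let $V$ be an irreducible local system with unitary determinant and $H^1(X_\infty,\End^0V)=0$. Then the monodromy of $V$ preserves a non-degenerate hermitian form. In particular, $\pi_1(X_\infty)$ is not a lattice in $SL_r(\mathbb R)$ for any $r\ge3$.
\end{theorem}
\begin{Proof}
We may assume $X$ strictly semistable, and we take the metrics of \S\ref{growth}. They induce harmonic, hence flat, metrics on $\det V$, so $\tr\theta=0$. As $D''\theta=0$, Theorem \ref{package} (2) gives $\theta=D''\alpha$ for some $\alpha\in\A^0(\End^0V)$. This means that $\bar\partial\alpha=0$ and $[\theta,\alpha]=\theta$. Taking adjoints gives $D'\alpha^*=-\theta^*$, whence
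$$
D'D''\alpha=[\theta,\theta^*]=D'D''\alpha^*.
$$
By the K\"ahler identities, $\alpha-\alpha^*$ is harmonic. It is zero, because $H^0(X_\infty,\End^0V)=0$.

So $\alpha$ is self-adjoint and $\nabla\alpha=0$. Its characteristic polynomial has constant coefficients in $K$, and its spectral projectors are parallel. The field $\theta$ lowers the eigenvalues by $1$, and $\theta^*$ raises them by $1$. Take a sum of the projectors with signs, giving opposite signs to eigenvalues which differ by $1$. This sum is parallel and anticommutes with $\psi$, so it is a non-zero element of $\Hom(V,V^\dagger)\otimes K$. Hence $V\cong V^\dagger$, and by Schur's lemma a multiple of the corresponding form is hermitian.

For a lattice in $SL_r(\mathbb R)$ with $r\ge3$, the standard representation satisfies the hypotheses (\cite[Chapter IX]{Ma}). By Zariski density, it preserves no non-zero hermitian form.
\end{Proof}

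Finally, we check that these theorems cannot be obtained by replacing $X_\infty$ with a K\"ahler manifold. The obstruction is of the kind studied in \cite{Ar,Ca}.

\begin{proposition}\label{example}
There is a strictly semistable log variety $X$ such that $\pi_1(X_\infty)$ is not the fundamental group of a compact K\"ahler manifold.
\end{proposition}
\begin{Proof}
Let $B_1=\Gamma\backslash\mathbb H$ be a compact Shimura curve, with $\Gamma\subset SL_2(\mathbb R)$ torsion free, carrying its projective family of abelian surfaces. The first cohomology of the fibres is $U\oplus U$, where $U$ is the standard representation of $\Gamma$. Glue an elliptic curve to $B_1$ at one point, to get a semistable log curve $B$. Let $X\to B$ be the pull-back of the family by the contraction $B\to B_1$. The surface $B_\infty$ has genus $g(B_1)+1$, the induced map $p\colon B_\infty\to B_1$ has degree $1$, and there is an exact sequence
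$$
1\longrightarrow\mathbb Z^4\longrightarrow\pi_1(X_\infty)\longrightarrow\pi_1(B_\infty)\longrightarrow1.
$$

Suppose that $\pi_1(X_\infty)$ is a K\"ahler group. The kernel is finitely generated, so by \cite{Ca} the surjection comes from a holomorphic fibration without multiple fibres, over a curve $\Sigma$ of genus $g(B_1)+1$. The fundamental group of a smooth fibre maps onto $\mathbb Z^4$. Hence, over the set $\Sigma^\circ$ of regular values, $p^*U$ is an irreducible subsystem of the first cohomology of the fibres. By \cite[1.13]{D3} it underlies a polarized complex variation of Hodge structure, whose signature must be $(1,1)$.

The period map descends to a holomorphic or antiholomorphic map $\Sigma^\circ\to B_1$. It extends to $\Sigma$ and induces $p_*$ on fundamental groups, so it has degree $\pm1$. It is then a homeomorphism, which is impossible because the genera differ.
\end{Proof}

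\end{document}
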